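\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Co}{\mathbb C}
\newcommand{\ob}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Characteristic foliation on big hypersurfaces: special leaves, coisotropic subvarieties and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abugaliev proved that a very general leaf of the characteristic foliation is Zariski dense on a smooth hypersurface $Y$ of positive square in a projective irreducible holomorphic symplectic manifold. We study all the leaves. Outside the locus contracted by the multiples of $Y$, we show that there are only countably many leaf closures and that each has odd dimension. We prove Abugaliev's conjecture on coisotropic subvarieties in even codimension, and in all codimensions for every smooth hypersurface of large degree. We also extend his density theorem to big $\Q$-factorial hypersurfaces in any projective holomorphic symplectic manifold. This allows singularities in codimension four, which is optimal.
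\end{abstract}

\section{Introduction}
We start by fixing the terminology.

\begin{dfn}
A {\bf holomorphic symplectic manifold} is a smooth complex projective variety $X$ of dimension $2n$ with a nowhere degenerate holomorphic $2$-form $\sigma$. It is {\bf irreducible} (IHS) if $\pi_1(X)=0$ and $\h^0(X,\Omega_X^2)=\Co\sigma$. In that case $q$ denotes the Beauville--Bogomolov--Fujiki form.
\end{dfn}

We assume $n\geq2$. Subvarieties and hypersurfaces are closed, reduced and irreducible.

\begin{dfn}
The {\bf characteristic foliation} of a hypersurface $Y\subset X$ is the line bundle $F=T_{Y^{sm}}^\perp\subset T_{Y^{sm}}$ on its smooth locus. A subvariety $Z\subset Y$ meeting $Y^{sm}$ is {\bf invariant} if $F_z\subset T_{Z,z}$ for general $z\in Z$. A subvariety $Z\subset X$ is {\bf coisotropic} if $T_{Z,z}^\perp\subset T_{Z,z}$ for general $z\in Z$.
\end{dfn}

The Zariski closure of a leaf is invariant. So is a coisotropic subvariety $Z\subset Y$ meeting $Y^{sm}$, because $F_z\subset T_{Z,z}^\perp$. If $Y$ is smooth, then $F\cong\ob_Y(-Y)\cong\omega_Y^{-1}$. We write $y\in\h^2(X,\Q)$ for the class of $Y$, and also for its pull-backs.

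Hwang and Viehweg \cite{HV} proved that the leaves on a smooth hypersurface of general type cannot all be algebraic. Amerik and Campana \cite{AC} determined the smooth hypersurfaces with algebraic leaves, and Amerik and Guseva \cite{AG} described the closure of a very general leaf in IHS fourfolds. For a smooth $Y$ in an IHS manifold, Campana conjectured that this closure is a rational curve, an abelian variety of dimension $n$, or $Y$ itself, according as $q(Y,Y)$ is negative, zero or positive. We refer to \cite{Ab1} for the second case and to the survey \cite{AH} for the whole picture. The positive case is due to Abugaliev.

\begin{thm}[{\cite[Theorem 1.7 and Section 8]{Ab2}}]\label{tab}
Let $Y$ be a smooth hypersurface in an IHS manifold with $q(Y,Y)>0$. Then $Y$ is nef and big, and the leaf through a very general point is Zariski dense in $Y$.
\end{thm}

For ample $Y$ he deduces this from the absence of coisotropic subvarieties of codimension two \cite[Proposition 5.4]{Ab2}, and he expects the same in every codimension.

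\begin{conj}[{\cite[Conjecture 5.8]{Ab2}}]\label{conj}
If $Y$ is a smooth ample hypersurface in an IHS manifold, then no subvariety $Z\subsetneq Y$ is coisotropic.
\end{conj}

We strengthen theorem \ref{tab} in three directions.

\medskip
\textbf{Special leaves.} Let $Y$ be nef and big. By the base-point-free theorem, a large multiple of $Y$ defines a birational morphism $\phi:X\to X_0$ onto a normal variety. Let $B\subset X$ be its exceptional locus. It is empty if $Y$ is ample, and it never contains $Y$, since $\int_Yy^{2n-1}>0$.

\begin{thm}\label{todd}
Let $Y$ be a smooth nef and big hypersurface in a holomorphic symplectic manifold. Then every invariant subvariety not contained in $B$ has odd dimension, and there are only countably many such subvarieties.
\end{thm}

Theorem \ref{tab} says that proper invariant subvarieties do not cover $Y$. Theorem \ref{todd} says that outside $B$ they do not move at all. One cannot expect every leaf to be dense: every $X$ contains a smooth ample hypersurface with a compact leaf (proposition \ref{exleaf}).

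\medskip
\textbf{Coisotropic subvarieties.} In the next statement $Y$ is not assumed to be general in its linear system, and $Z$ may be singular.

\begin{thm}\label{tcois}
Let $Y$ be a smooth ample hypersurface in an IHS manifold $X$ of dimension $2n$.
\begin{enumerate}
\item No subvariety $Z\subset Y$ of even codimension in $X$ is coisotropic. In particular, for even $n$ the hypersurface $Y$ contains no Lagrangian subvariety.
\item If $Y-48n^2H$ is nef for some very ample divisor $H$, then conjecture \ref{conj} holds for $Y$.
\end{enumerate}
\end{thm}

\textbf{Singular hypersurfaces.} It is known that smoothness cannot simply be dropped from Campana's conjecture, see \cite{AH}. In the positive case it can be replaced by $\Q$-factoriality. Neither nefness of $Y$ nor irreducibility of $X$ is needed. Recall that on an IHS manifold a hypersurface with $q(Y,Y)>0$ is big.

\begin{thm}\label{tsing}
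Let $Y$ be a big hypersurface in a holomorphic symplectic manifold. If $Y$ is normal and $\Q$-factorial, then the leaf through a very general point is Zariski dense in $Y$. In particular, this holds if the singular locus of $Y$ has codimension at least four in $Y$.
\end{thm}

In every dimension $2n\geq 4$, ``four'' cannot be replaced by ``three'' (proposition \ref{exsing}).

\medskip
Two questions are left open here: conjecture \ref{conj} in odd codimension for hypersurfaces of small degree, and whether the countable set in theorem \ref{todd} is finite.

Section \ref{secfol} contains preliminaries. Theorem \ref{todd} is proved in section \ref{secodd}. It rests on an idea of Deroin and Guillot \cite{DG}, who showed that a regular foliation by curves of general type on a projective manifold of even dimension carries no projective structure along its leaves. We observe that the characteristic foliation does carry one, and adapt their obstruction to singular invariant subvarieties. In section \ref{secample} we combine this with inequalities for Segre classes to prove theorem \ref{tcois}. Theorem \ref{tsing} is proved for nef $Y$ in section \ref{secnef}, following the plan of \cite{Ab2} with a substitute for the Fujiki formula. Section \ref{secflop} reduces the general case to the nef one, and section \ref{secex} gives the examples.

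\section{Foliations and invariant subvarieties}\label{secfol}
The first lemma is standard. Its second part also follows from the work of Bonnet \cite{Bon}.

\begin{lem}\label{families}
Let $Y\subset X$ be a hypersurface and $U\subset Y^{sm}$ a non-empty Zariski open subset.
\begin{enumerate}
\item If uncountably many invariant subvarieties of dimension $d$ meet $U$, then some invariant subvariety of dimension $d+1$ meets $U$.
\item If only finitely many invariant divisors of $Y$ meet $U$, then the leaf through a very general point is Zariski dense.
\end{enumerate}
\end{lem}
\begin{proof}
Being integral, meeting $U$ and being generically tangent to $F$ are constructible conditions on the Hilbert scheme. So the proper invariant subvarieties meeting $U$ are parametrized by countably many irreducible locally closed subsets of it. Invariance means that the ideal is stable under local generators of $F$. Hence the subvariety swept out by an irreducible family of invariant subvarieties is invariant.

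In case 1, one of the parameter spaces contains a curve, and we take the subvariety swept out over this curve. In case 2, it suffices to see that none of the families dominates $Y$. If one does, cut its base by general hyperplanes until the total space is generically finite over $Y$. The hyperplane sections of the new base then give infinitely many invariant divisors meeting $U$.
\end{proof}

Next we recall Bott's vanishing argument \cite{Bott}. Let $M$ be a complex manifold with a regular holomorphic foliation. A foliated chart is a system of coordinates $(t,w)$ in which the leaves are given by $w=\mathrm{const}$. Let $I$ be the ideal of the algebra of smooth complex differential forms which is locally generated by the $dw_i$. Then $dI\subset I$.

\begin{dfn}
A class in $\h^*(M,\Co)$ has {\bf weight} $j$ if it is represented by a closed form in $I^j$. A holomorphic vector bundle is {\bf basic} if it has local trivializations whose transition matrices depend only on $w$.
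\end{dfn}

Weights add under the cup product. The normal bundle of the foliation is basic.

\begin{lem}\label{bott}
\begin{enumerate}
\item The class $c_j$ of a basic bundle has weight $j$.
\item Suppose that the foliation has rank one. Let $Z\subset M$ be an invariant subvariety of dimension $d$ and $\widetilde Z\to Z$ a resolution. Then every class of weight $d$ pulls back to zero on $\widetilde Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Glue the trivial connections of the given trivializations by a partition of unity. In each trivialization the connection matrix has entries in $I$, and hence so does the curvature. This proves 1. At a general point of $Z$, the restrictions of the $dw_i$ span a space of dimension $d-1$. So a form in $I^d$ vanishes on a dense open subset of $\widetilde Z$, and therefore everywhere.
\end{proof}

\section{The case of a smooth nef and big hypersurface}\label{secodd}
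Let $Y\subset X$ be smooth. The class of $\sigma|_Y$ has weight two by the definition of $F$. The key point is that $y^2$ has the same property.

\begin{prop}\label{square}
If $Y$ is smooth, nef and big, then $y^2\in\h^4(Y,\Co)$ has weight two.
\end{prop}
\begin{proof}
We first construct a projective structure along the leaves, as in \cite[Section 2]{DG}. Cover $Y$ by foliated charts $(t_i,w_i)$. Let $\{t_j,t_i\}$ be the Schwarzian derivative of $t_j$ with respect to $t_i$, taken along the leaves. By the chain rule for the Schwarzian, the sections
$$u_{ij}=\{t_j,t_i\}\,dt_i^2$$
of $F^{-2}\cong\omega_Y^2$ form a cocycle. As $\omega_Y$ is nef and big, the Kawamata--Viehweg theorem gives $\h^1(Y,\omega_Y^2)=0$. Thus $u_{ij}=u_i-u_j$ for holomorphic sections $u_i$ of $F^{-2}$.

After refining the cover, we can solve the differential equations $\{\tau_i,t_i\}\,dt_i^2=u_i$ with $w_i$ as a holomorphic parameter, so that the $(\tau_i,w_i)$ are foliated charts. The chain rule gives $\{\tau_j,\tau_i\}=0$. Hence $\tau_j$ is a M\"obius function of $\tau_i$, with coefficients depending only on $w_i$.

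Let $J$ be the rank three bundle of $2$-jets along the leaves of sections of $F$. The jets of
$$\partial_{\tau_i},\qquad\tau_i\partial_{\tau_i},\qquad\tau_i^2\partial_{\tau_i}$$
form a frame of $J$. A M\"obius transformation preserves the span of these three vector fields, so $J$ is basic. The order of vanishing gives a filtration of $J$ with quotients $F$, $\ob_Y$ and $F^{-1}$. Therefore $c_2(J)=-y^2$, and we conclude by lemma \ref{bott}.
\end{proof}

\begin{proof}[Proof of theorem \ref{todd}]
Let $Z\not\subset B$ be invariant of dimension $d$. The map $\phi|_Z$ is birational onto its image, so $\int_Zy^d>0$. If $d$ were even, $y^d$ would have weight $d$ by proposition \ref{square}, and the integral would vanish by lemma \ref{bott}. Thus $d$ is odd.

If there were uncountably many such subvarieties of dimension $d$, lemma \ref{families} with $U=Y\setminus B$ would give one of even dimension $d+1$. This has just been excluded.
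\end{proof}

Coisotropic subvarieties of $Y$ are invariant, so part 1 of theorem \ref{tcois} follows as well.

\section{The case of a sufficiently ample hypersurface}\label{secample}
Here we prove part 2 of theorem \ref{tcois}. Suppose that $Z\subsetneq Y$ is coisotropic of codimension $k$ in $X$. By part 1, $k$ is odd, so $3\leq k\leq n$. Put
$$r=n-k,\qquad d=\dim Z=k+2r,\qquad \eps=\frac1{24n^2}.$$
We study the classes $c_2$ and $s_2$ of a small twist of the normal bundle of $Z$. Invariance will force one of them to be small (lemma \ref{small}), while coisotropy will force both to be large (lemma \ref{large}).

We first define the normal bundle over the singular points. Let $\widehat Y\to Y$ be the Grassmann bundle of $(d-1)$-planes in $T_Y/F$. Since $T_Y/F$ is basic, $F$ lifts to a regular foliation of rank one on $\widehat Y$: over a foliated chart one varies $t$, keeping $w$ and the plane fixed. Pull-back to $\widehat Y$ preserves weights, and the tautological quotient bundle $Q$ of rank $k-1$ is basic.

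Let $\widehat Z\subset\widehat Y$ be the closure of $\{(z,T_{Z,z}/F_z):z\in Z^{sm}\}$. In a foliated chart, $Z$ is the product of the $t$-disc with an analytic subset of the $w$-space. Hence $\widehat Z$ is invariant. Choose a projective resolution $\widetilde Z\to\widehat Z$ and let $f:\widetilde Z\to X$ be the induced map.

By construction, the tangent bundle of $Z^{sm}$ extends to a subbundle $T\subset f^*T_Y$ of rank $d$. By continuity, $df$ takes values in $T$, and $T^\perp\subset T$ at every point. The bundle $E=f^*T_X/T$ has rank $k$ and fits into an exact sequence
\begin{equation}\label{normal}
0\to Q\to E\to f^*\ob_X(Y)\to0.
\end{equation}

For $\gamma\in\h^{j,j}(\widetilde Z)$ with $j\leq3$, define two normalized degrees:
$$\av\gamma=\frac{\int_{\widetilde Z}\gamma\, y^{d-j}}{\int_{\widetilde Z}y^d},\qquad
\av\gamma_\sigma=\frac{\int_{\widetilde Z}\gamma\, y^{k-j}(\sigma\bar\sigma)^r}{\int_{\widetilde Z}y^k(\sigma\bar\sigma)^r}.$$
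Multiplying $\gamma$ by $y$ does not change them. We call a class pseudo-effective if it is a limit of classes of effective real cycles.

\begin{lem}\label{compare}
Both denominators are positive, and both degrees are non-negative on pseudo-effective classes. If $\gamma\in\h^{2,2}(\widetilde Z)$ is pseudo-effective, then
$$\av\gamma_\sigma\leq\frac{d(d-1)}{k(k-1)}\av\gamma.$$
\end{lem}
\begin{proof}
By Yau's theorem the class $y$ contains a Ricci-flat K\"ahler form $\omega$. Its holonomy group is $\mathrm{Sp}(n)$, and $\sigma$ is parallel. On a fiber of $T$ write $\omega=\omega_1+\omega_2$, where $\omega_1$ and $\omega_2$ are the components along $T^\perp$ and along its hermitian complement in $T$. These forms are semi-positive of ranks $k$ and $2r$.

The kernel of $\sigma|_T$ is $T^\perp$, so $\omega_2^{2r}=c\,(\sigma\bar\sigma)^r$ on $T$ for some $c>0$. The group $\mathrm{Sp}(n)$ acts transitively on coisotropic subspaces of codimension $k$, so $c$ does not depend on the point. The binomial formula now gives, on $T$,
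$$\omega^d=c\binom dk\omega^k(\sigma\bar\sigma)^r,\qquad
\omega^{d-2}\geq c\binom{d-2}{k-2}\omega^{k-2}(\sigma\bar\sigma)^r.$$
Here the difference in the inequality is a non-negative combination of products of powers of $\omega_1$ and $\omega_2$. Pull these relations back by $df$, and integrate them over $\widetilde Z$ and over effective cycles respectively. Since $\binom dk/\binom{d-2}{k-2}=d(d-1)/(k(k-1))$, the inequality follows. Non-negativity holds because all the forms involved are products of semi-positive $(1,1)$-forms.
\end{proof}

Let $\gamma$ be a homogeneous polynomial of degree $j\in\{1,3\}$ in the Chern classes of $Q$. Then $d-j$ and $k-j$ are even. By proposition \ref{square}, the classes $\gamma y^{d-j}$ and $\gamma y^{k-j}\sigma^r$ have weight $d$ on $\widehat Y$. Lemma \ref{bott} gives
\begin{equation}\label{odd}
\av\gamma=\av\gamma_\sigma=0.
\end{equation}

We denote by $s_j$ the complete symmetric function of degree $j$ in the Chern roots, and by $p_2$ the sum of their squares. Thus
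$$s_2+c_2=c_1^2,\qquad s_2-c_2=p_2.$$
For a bundle $V$ on $\widetilde Z$, let $V_\eps$ be the $\Q$-twisted bundle obtained by adding $\eps y$ to all the Chern roots. If $V$ has rank $v$, then
\begin{equation}\label{twist}
s_i(V_\eps)=\sum_{j=0}^i\binom{v-1+i}{i-j}s_j(V)(\eps y)^{i-j},\qquad
c_i(V_\eps)=\sum_{j=0}^i\binom{v-j}{i-j}c_j(V)(\eps y)^{i-j}.
\end{equation}

The degree assumption enters as follows. The bundle $T_X(2H)\cong\Omega_X(2H)$ is globally generated, and $\eps Y-2H$ is nef. Hence $E_\eps$ and $(f^*T_X)_\eps$ are twists of globally generated bundles by a nef class. So they are nef, and their classes $c_i$ and $s_i$ are pseudo-effective, because the twisting formulas have non-negative coefficients.

Put $\lambda=1+k\eps$ and $a=c_1(Q)$, so that $c_1(E_\eps)=\lambda y+a$. By (\ref{odd}),
$$\av{c_1(E_\eps)}=\lambda,\qquad\av{c_1(E_\eps)^2}=\lambda^2+\av{a^2},\qquad
0\leq\av{c_1(E_\eps)^3}=\lambda^3+3\lambda\av{a^2},$$
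and the same holds for $\av{\cdot}_\sigma$. Consequently
\begin{equation}\label{sum}
\av{s_2(E_\eps)+c_2(E_\eps)}\geq\tfrac23\lambda^2,\qquad
\av{s_2(E_\eps)+c_2(E_\eps)}_\sigma\geq\tfrac23\lambda^2.
\end{equation}

\begin{lem}\label{small}
Let $\delta=(k+1)\eps+\binom{k+1}2\eps^2$. At least one of the numbers $\av{s_2(E_\eps)}$ and $\av{c_2(E_\eps)}$ is at most $3\delta$.
\end{lem}
\begin{proof}
Write $S_i=\av{s_i(E_\eps)}$ and $C=\av{c_2(E_\eps)}$. These numbers are non-negative, and $S_1=\lambda$. By (\ref{normal}) we have $s_i(E)=\sum_js_j(Q)y^{i-j}$. So (\ref{odd}) gives $\av{s_1(E)}=1$ and
$$\av{s_2(E)}=\av{s_3(E)}=:b.$$
By (\ref{twist}), $S_2=b+\delta$. We also have $S_3\geq\lambda b$. This is clear if $b<0$, and otherwise (\ref{twist}) gives $S_3\geq(1+(k+2)\eps)b$.

We use the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}: for nef classes $\xi,\eta$ on a projective variety of dimension $m$, the sequence $\xi^i\eta^{m-i}$ is log-concave. Applied to $c_1(E_\eps)$ and $y$ on $\widetilde Z$, they give $S_2+C\leq\lambda^2$. On the bundle $\mathbb P(E)$ of one-dimensional quotients, the class $\xi=c_1(\ob(1))+\eps y$ is nef, and $\xi^{k-1+i}y^{d-i}=S_i\int_{\widetilde Z}y^d$. So they also give $S_1S_3\leq S_2^2$. Altogether,
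$$\lambda^2(S_2-\delta)=\lambda^2b\leq S_1S_3\leq S_2^2\leq S_2(\lambda^2-C),$$
that is, $S_2C\leq\lambda^2\delta$. By (\ref{sum}), the larger of $S_2$ and $C$ is at least $\lambda^2/3$. Hence the smaller is at most $3\delta$.
\end{proof}

\begin{lem}\label{ptwo}
We have $\av{p_2(E)}_\sigma=-\av{f^*c_2(X)}_\sigma$.
\end{lem}
\begin{proof}
Let $R=T/T^\perp$, a symplectic bundle of rank $2r$. The filtration $T^\perp\subset T\subset f^*T_X$ has quotients $E^*$, $R$ and $E$. Therefore
$$-2f^*c_2(X)=2p_2(E)+p_2(R).$$
It suffices to show that $p_2(R)(\sigma\bar\sigma)^r=0$ in the cohomology of $\widetilde Z$. This is clear if $r=0$.

Otherwise let $U\subset\widetilde Z$ be the open set where the form $f^*\sigma^r$ is non-zero. Over $U$ the map $T_{\widetilde Z}\to R$ is surjective, and its kernel is the kernel of the closed form $f^*\sigma$. So $R|_U$ is the normal bundle of a regular foliation of codimension $2r$. For this foliation $p_2(R)$ has weight $2$, the class $\sigma^r$ has weight $2r$, and $I^{2r+1}=0$. Thus $p_2(R)\sigma^r$ restricts to zero in $\h^*(U,\Co)$.

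By \cite[Corollaire 8.2.8]{De}, a class vanishing on $U$ is a sum of Gysin images of classes on resolutions $D_i$ of the components of $\widetilde Z\setminus U$. By the definition of $U$, the form $\bar\sigma^r$ pulls back to zero on every $D_i$. The projection formula finishes the proof.
\end{proof}

\begin{lem}\label{large}
Both $\av{s_2(E_\eps)}_\sigma$ and $\av{c_2(E_\eps)}_\sigma$ are greater than $1/3$.
\end{lem}
\begin{proof}
The classes $c_2$ and $s_2$ of $(f^*T_X)_\eps$ are
$$f^*c_2(X)+\binom{2n}2\eps^2y^2\qquad\text{and}\qquad-f^*c_2(X)+\binom{2n+1}2\eps^2y^2.$$
They are pseudo-effective, so $|\av{f^*c_2(X)}_\sigma|\leq n(2n+1)\eps^2$. Next,
$$s_2(E_\eps)-c_2(E_\eps)=p_2(E)+2\eps y\,c_1(E)+k\eps^2y^2,$$
and $\av{c_1(E)}_\sigma=1$ by (\ref{odd}). With lemma \ref{ptwo} we obtain
$$|\av{s_2(E_\eps)}_\sigma-\av{c_2(E_\eps)}_\sigma|\leq2\eps+(2n^2+n+k)\eps^2\leq3\eps.$$
By (\ref{sum}) and $k\geq3$, the sum of the two numbers is at least $\frac23+4\eps$. The lemma follows.
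\end{proof}

\begin{proof}[End of the proof of theorem \ref{tcois}]
Lemmas \ref{compare}, \ref{small} and \ref{large} give
$$\frac13<3\delta\,\frac{d(d-1)}{k(k-1)}=\frac{3(k+1)}{k(k-1)}\,\eps\Bigl(1+\frac{k\eps}2\Bigr)d(d-1).$$
Since $3\leq k\leq n$, we have $\frac{3(k+1)}{k(k-1)}\leq2$, $\frac{k\eps}{2}\leq\frac1{48n}$ and $d(d-1)\leq(2n-3)(2n-4)<4n(n-2)$. The right-hand side is therefore less than
$$\frac13\Bigl(1+\frac1{48n}\Bigr)\Bigl(1-\frac2n\Bigr)<\frac13.$$
This contradiction shows that $Z$ does not exist.
\end{proof}

\section{The case of a singular nef and big hypersurface}\label{secnef}
From now on $X$ is an arbitrary holomorphic symplectic manifold. We need versions of the two tools of \cite{Ab2}, the Lefschetz theorem and the Fujiki formula, which hold in this generality.

\begin{lem}\label{lht}
If $Y\subset X$ is a nef and big hypersurface, possibly singular, then the restriction $\h^2(X,\Q)\to\h^2(Y,\Q)$ is surjective.
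\end{lem}
\begin{proof}
A projective birational morphism from a holomorphic symplectic manifold is semismall \cite[Lemma 2.11]{Kal}. So $R\phi_*\Q_X[2n]$ is a perverse sheaf. Moreover, $X\setminus Y$ is the preimage of an affine open subset of $X_0$. By Artin's theorem \cite[Section 4.1]{BBD}, a perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees. Thus $\h^i_c(X\setminus Y,\Q)=0$ for $i<2n$, and in particular for $i=3$. The long exact sequence of the pair $(X,Y)$ gives the claim.
\end{proof}

\begin{lem}\label{fujiki}
Let $\alpha,\beta\in\h^{1,1}(X)$. If $\alpha\beta\sigma^{n-1}=0$, then $\alpha\beta^{2n-1}=0$.
\end{lem}
\begin{proof}
For $(1,1)$-forms $\alpha,\beta$, define a $(0,2)$-form $\theta(\alpha,\beta)$ by
$$\alpha\wedge\beta\wedge\sigma^{n-1}=\theta(\alpha,\beta)\wedge\sigma^n.$$
At a given point choose a coframe with $\sigma=\sum_{i=1}^ne_i\wedge e'_i$. Write $\beta=\sum(e_i\wedge b_i+e'_i\wedge b'_i)$ with $b_i,b_i'$ of type $(0,1)$. Then
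$$\theta(\beta,\beta)=-\frac2n\sum_ib_i\wedge b_i',\qquad
\beta^{2n}=(2n)!\bigwedge_i(e_i\wedge b_i\wedge e_i'\wedge b_i').$$
Hence $\beta^{2n}=c\,\theta(\beta,\beta)^n\wedge\sigma^n$, where $c$ depends only on $n$. Differentiating this identity in the direction $\alpha$ gives
$$\alpha\wedge\beta^{2n-1}=c\;\alpha\wedge\beta\wedge\sigma^{n-1}\wedge\theta(\beta,\beta)^{n-1}.$$
Now take closed representatives of the given classes. Then $\theta(\beta,\beta)$ is $\bar\partial$-closed, and $\alpha\wedge\beta\wedge\sigma^{n-1}$ is $\bar\partial$-exact. So the right-hand side has integral zero.
\end{proof}

\begin{prop}\label{pnef}
If $Y\subset X$ is a normal, $\Q$-factorial, nef and big hypersurface, then it has only finitely many invariant divisors.
\end{prop}
\begin{proof}
Let $Z$ be an invariant divisor of $Y$. It is $\Q$-Cartier, so lemma \ref{lht} gives $\alpha\in\h^2(X,\Q)$ with $[Z]=\alpha y$ in $\h^4(X,\Q)$. Since $[Z]$ has type $(2,2)$, we may replace $\alpha$ by its $(1,1)$-component.

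On $Z^{sm}$ the form $\sigma^{n-1}$ has top degree and is killed by contraction with $F$, so it vanishes. Hence $\alpha y\sigma^{n-1}=0$. By lemma \ref{fujiki},
$$\int_Zy^{2n-2}=\int_X\alpha y^{2n-1}=0.$$
Thus $Z$ lies in $B\cap Y$, which is a proper closed subset of $Y$.
\end{proof}

\section{The case of a non-nef hypersurface}\label{secflop}
We make $Y$ nef by flops, as suggested in \cite[Section 8]{Ab2}. The point is that flops preserve normality and $\Q$-factoriality of $Y$.

Let $Y$ be big, and choose a rational $\eta>0$ such that $(X,\eta Y)$ is klt. By \cite[Corollary 1.4.2]{BCHM}, a minimal model program with scaling for this pair terminates. As $K_X=0$, it ends with a model on which the transform of $Y$ is nef. The only divisor that a step could contract is the transform of $Y$, and this is impossible because the push-forward of a big divisor is big. So every step is a diagram
$$X\xrightarrow{\ \pi\ }\overline X\xleftarrow{\ \pi^+}X^+$$
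of small contractions, where $-Y$ is $\pi$-ample and the transform $Y^+$ is $\pi^+$-ample.

Namikawa proved that flops of projective symplectic varieties preserve smoothness \cite[Corollary 1]{Na}. Thus $X^+$ is again a holomorphic symplectic manifold. Let $P\subset Y$ and $P^+$ be the exceptional loci of $\pi$ and $\pi^+$, so that $X\setminus P\cong X^+\setminus P^+$.

\begin{lem}\label{flopnormal}
If $Y$ is normal, then $P^+\cap Y^+$ has codimension at least two in $Y^+$, and $Y^+$ is normal.
\end{lem}
\begin{proof}
Suppose that $W^+\subset P^+\cap Y^+$ is a subvariety of codimension two in $X^+$. Let $G$ be the divisor obtained by blowing up its generic point. The discrepancy of $G$, over $X$ or over $X^+$, is the order of vanishing of $\sigma^n$ along $G$. So $a(G,X)=a(G,X^+)=1$.

The center $W$ of $G$ on $X$ lies in $P$. Since $X$ is smooth, $a(G,X)\geq\codim W-1$, and hence $\codim W=2$. Let $X'$ be the blow-up of $X$ along $W$, near the generic point of $W$, and let $G'$ be its exceptional divisor. If $G\neq G'$, then $a(G,X)=a(G,X')+\ord_GG'\geq2$. So $G=G'$, and $\ord_GY$ is the multiplicity of $Y$ along $W$.

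A flip strictly increases the discrepancies of divisors centered in the flipping locus \cite[Lemma 3.38]{KM}. Thus $a(G,X,\eta Y)<a(G,X^+,\eta Y^+)$, which means
$$\ord_GY>\ord_GY^+\geq1.$$
So $Y$ is singular along its divisor $W$, contrary to normality. This proves the first claim. It follows that the hypersurface $Y^+$ is regular in codimension one, and hence normal by Serre's criterion.
\end{proof}

\begin{lem}\label{flopfact}
If $Y$ is normal and $\Q$-factorial, then so is $Y^+$.
\end{lem}
\begin{proof}
Let $Z^+$ be a prime divisor of $Y^+$. By lemma \ref{flopnormal}, it is the transform of a prime divisor $Z$ of $Y$. Choose $m>0$ such that $\ob_Y(mZ)$ is a line bundle. We show that $\ob_{Y^+}(mZ^+)$ is a line bundle. It is enough to check this over an analytic neighborhood of each point $x\in\pi(P)$.

Relative Kawamata--Viehweg vanishing gives $R^i\pi_*\ob_X=R^i\pi_*\ob_X(-Y)=0$ for $i>0$. Hence also $R^i\pi_*\ob_Y=0$ for $i>0$. The fiber $\pi^{-1}(x)$ lies in $Y$, so in the analytic topology the exponential sequences give compatible isomorphisms
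$$(R^1\pi_*\ob_X^*)_x\cong\h^2(\pi^{-1}(x),\mathbb Z)\cong(R^1\pi_*\ob_Y^*)_x.$$
Therefore, over a neighborhood $V$ of $x$, the bundle $\ob_Y(mZ)$ extends to a line bundle $M$ on $\pi^{-1}(V)$.

The double dual $M^+$ of $(\pi^+)^*\pi_*M$ is a reflexive sheaf of rank one on a manifold, hence a line bundle. Over $V$, the reflexive sheaves $M^+|_{Y^+}$ and $\ob_{Y^+}(mZ^+)$ are isomorphic outside $P^+$. By lemma \ref{flopnormal} they are isomorphic everywhere over $V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tsing}]
By lemmas \ref{flopnormal} and \ref{flopfact}, the program ends with a normal, $\Q$-factorial, nef and big hypersurface $Y'$ in a holomorphic symplectic manifold. Dense open subsets of $Y$ and $Y'$ are identified, together with their characteristic foliations. We conclude by proposition \ref{pnef} and lemma \ref{families}.

Finally, a local complete intersection which is smooth outside a subset of codimension at least four is normal and locally factorial, by Grothendieck's theorem \cite[Expos\'e XI, Corollaire 3.14]{SGA}. This gives the last assertion.
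\end{proof}

\section{Examples}\label{secex}
The first example shows that the codimension bound in theorem \ref{tsing} is optimal. Sweeping out a hypersurface by Lagrangian subvarieties is a familiar source of non-dense leaves (compare \cite{AG,AH}). What matters here is the size of the singular locus.

\begin{prop}\label{exsing}
Let $S$ be a projective K3 surface and $n\geq2$. The Hilbert scheme $S^{[n]}$ contains a normal ample hypersurface $Y$ whose singular locus has codimension three in $Y$, and on which the closure of a general leaf has dimension at most $n$.
\end{prop}
\begin{proof}
Let $A$ be a sufficiently ample line bundle on $S$. The tautological bundle $A^{[n]}$ of rank $n$ is generated by $\h^0(S,A)$, and its determinant is ample \cite{CG}. Take a general subspace $V\subset\h^0(S,A)$ of dimension $n$, and let $Y$ be the degeneracy locus of $V\otimes\ob\to A^{[n]}$.

By Kleiman's transversality theorem, $Y$ is a divisor which is smooth where this map has rank $n-1$, and the locus of smaller rank has codimension at least four in $S^{[n]}$. So $Y$ is normal. Being ample, it is connected, and hence irreducible.

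For a general curve $C\in|V|$, the subvariety $C^{[n]}\subset Y$ is Lagrangian. A general point of $C^{[n]}$ lies on no other curve of $|V|$, so it is a smooth point of $Y$. Thus the $C^{[n]}$ are invariant, and their union has dimension $n+(n-1)=\dim Y$. This bounds the closure of a general leaf. By theorem \ref{tsing}, the codimension of the singular locus in $Y$ is exactly three.
\end{proof}

The second example shows that proper invariant subvarieties do occur in theorem \ref{todd}, on every $X$ and in arbitrarily large degree.

\begin{prop}\label{exleaf}
Let $H$ be a very ample divisor on a holomorphic symplectic manifold $X$, and let $m=2n-1$. Let $C$ be a smooth curve cut out transversally by $m$ members of $|H|$. Then $C$ is a leaf of the characteristic foliation of some smooth $Y\in|mH|$.
\end{prop}
\begin{proof}
Let $g_1,\dots,g_m$ be the equations of $C$. The expression
$$\Theta=\sum_i(-1)^{i-1}g_i\,dg_1\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_m$$
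is a well-defined section of $\Omega_X^{2n-2}(mH)$. Define $s\in\h^0(X,\ob_X(mH))$ by $\Theta\wedge\sigma=s\,\sigma^n$.

Near a point of $C$, trivialize $\ob_X(H)$ and complete the $g_i$ to coordinates $(t,g_1,\dots,g_m)$. Write $\sigma(\partial_t,\cdot)=\sum a_i\,dg_i$. Then
$$\Theta\wedge\sigma=\Bigl(\sum a_ig_i\Bigr)\,dt\wedge dg_1\wedge\dots\wedge dg_m.$$
So $s$ vanishes on $C$, and along $C$ its differential is a non-zero multiple of $\sigma(\partial_t,\cdot)$. This says that the divisor of $s$ is smooth along $C$ and has $C$ as a leaf.

The same holds for $s+s'$ whenever $s'\in\h^0(X,\mathcal I_C^2(mH))$. These sections $s'$ have no common zero outside $C$. By Bertini's theorem, the divisor of $s+s'$ is smooth for general $s'$.
\end{proof}

\end{document}
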